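\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\title[Locality of the contact process threshold]{Locality of the contact process threshold on locally tree-like graphs}
\author{Claude}
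\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G_n)$ be any sequence of connected graphs of bounded degree that converges locally to a random tree $\cT$ with infinitely many ends. We prove that the extinction time of the contact process on $G_n$ is exponential in the number of vertices if and only if the infection rate exceeds the lower critical value $\lambda_1(\cT)$. The graphs need not be random, regular or expanding, and the limit need not be a Galton--Watson tree. This answers a question of Mourrat and Valesin for this class of limits. We also prove that the critical process on $\cT$ dies out.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph of bounded degree and let $\lambda>0$. The contact process on $G$ with rate $\lambda$ is a Markov process $(\xi_t)_{t\ge0}$ whose states are the subsets of $V$. The elements of $\xi_t$ are called infected. Each of them recovers at rate $1$ and infects each of its neighbours at rate $\lambda$. We write $\xi^A_t$ for the process started from $A$, and $\xi^x_t$ when $A=\{x\}$. A general reference is \cite{Lig}.

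Suppose that $G$ is infinite and connected. The process \emph{survives} if, with positive probability, $\xi^x_t\ne\emptyset$ for all $t$. Otherwise it \emph{dies out}. It \emph{survives locally} if, with positive probability, $x\in\xi^x_t$ for arbitrarily large $t$. These properties do not depend on $x$, and their thresholds are denoted by $\lambda_1(G)\le\lambda_2(G)$. The two thresholds differ on the $(d+1)$-regular tree $\T^d$, $d\ge2$.

When $G$ is finite, one studies instead the \emph{extinction time}
$$\tau_G=\inf\{t:\xi^V_t=\emptyset\}$$
along a sequence of growing graphs. On boxes of $\Z^d$, it passes from logarithmic to exponential in the volume at $\lambda_1(\Z^d)$, see \cite[Section I.3]{Lig}. On $d$-ary trees of finite height, it does so at $\lambda_2(\T^d)$ \cite{St,CMMV}. Random regular graphs behave differently.

\begin{thm}[\cite{MV}, see also \cite{LS}]\label{t:mv}
Let $d\ge3$ and let $G_n$ be a random $(d+1)$-regular graph on $n$ vertices.
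\begin{itemize}
\item[(a)] If $\lambda<\lambda_1(\T^d)$, then $\P[\tau_{G_n}<C\log n]\to1$ for some $C<\infty$.
\item[(b)] If $\lambda>\lambda_1(\T^d)$, then $\P[\tau_{G_n}>e^{cn}]\to1$ for some $c>0$.
\end{itemize}
\end{thm}

Mourrat and Valesin \cite{MV} observed that these examples obey a single rule: the transition is at the \emph{lower} critical value of the \emph{local limit}. They asked for wider classes of graphs on which this rule holds. Recall from \cite{BS} that $G_n$ converges locally to a random rooted graph $(\cT,o)$ if, for each $R$, the ball of radius $R$ around a uniformly chosen vertex of $G_n$ converges in law to the ball of radius $R$ around $o$.

One half of the rule is known in general. Jahnel, L\"uchtrath and M\"onch \cite{JLM} proved that the extinction time is subexponential below the critical value of the limit, and raised the question of when the converse holds. For the configuration model, the converse is due to Nam, Nguyen and Sly \cite{NNS}, following \cite{BNNS}. These works, like \cite{MV,LS}, rely on the random construction of the graph. For arbitrary connected graphs of bounded degree, exponential survival was proved in \cite{MMVY} under the stronger condition $\lambda>\lambda_1(\Z)$.

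We show that for locally tree-like graphs the rule needs no global hypothesis other than connectedness. For a random tree $\cT$, let $\lambda_1(\cT)$ be the infimum of those $\lambda$ for which, with positive probability, $\cT$ is a tree on which the process survives. We index graphs by their number $n$ of vertices, which may tend to infinity along a subsequence.

\begin{thm}\label{t:main}
Let $G_n$ be connected graphs with degrees at most $\Delta$. Assume that $G_n$ converges locally to $(\cT,o)$, and that $\cT$ is almost surely a tree with infinitely many ends.
\begin{itemize}
\item[(a)] If $\lambda\le\lambda_1(\cT)$, then the process on $\cT$ dies out almost surely, and
$$\lim_{n\to\infty}\frac1n\log\E[\tau_{G_n}]=0.$$
\item[(b)] If $\lambda>\lambda_1(\cT)$, then there is $c>0$, depending only on $\lambda$, $\Delta$ and the law of $\cT$, such that
$$\lim_{n\to\infty}\P[\tau_{G_n}>e^{cn}]=1.$$
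\end{itemize}
\end{thm}

If the limiting tree is ergodic, the hypothesis on ends says exactly that the average degree of $G_n$ has a limit larger than $2$ \cite[Theorem 6.2]{AL}. The hypothesis also holds whenever the limiting tree has minimal degree at least $3$. In particular, the randomness in Theorem~\ref{t:mv}(b) is superfluous.

\begin{cor}
Let $d\ge2$, and let $G_n$ be connected $(d+1)$-regular graphs having $o(n)$ cycles of each fixed length. Then $\tau_{G_n}$ is exponential in $n$ if and only if $\lambda>\lambda_1(\T^d)$.
\end{cor}

The absence of any expansion hypothesis is special to the contact process. The corresponding statement for the giant component of percolation holds on expanders \cite{BNP}, but fails for a long necklace of graphs of large girth joined by single edges. Theorem~\ref{t:main} applies to such necklaces, even when the beads have wildly different sizes and are joined by long paths of total length $o(n)$.

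The new statements in Theorem~\ref{t:main} are part (b) and the case $\lambda=\lambda_1(\cT)$ of part (a). Extinction at criticality was known for regular trees \cite{MSZ}, for nonamenable groups \cite{Sw}, and for Galton--Watson and periodic trees \cite{Hu}. The bound in (a) cannot be replaced by a logarithmic one in this generality, since grafting $o(n)$ vertices onto $G_n$ does not change the limit.

We do not settle the question of \cite{MV} completely. Our proof does not cover limits that contain cycles, trees with one or two ends, or unbounded degrees.

\medskip

Let us describe the proof of (b). Neither the independence of subtrees in a Galton--Watson tree nor the expansion of a random graph is available, and we replace them in three steps.

First, we extract a finite structure from the sole fact that the process survives on $\cT$. We show that $\cT$ can be cut into pieces, along a set of edges of positive density, so that the process survives on every piece. This needs an argument, since on a general tree the removal of one edge can destroy survival \cite{SzV}. Self-duality then gives a \emph{symmetric} stochastic matrix on the cut edges such that the infection makes each transition with at least twice the prescribed probability. Symmetry prevents the infection from being funnelled into a small part of the graph.

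Second, we compare the process with a deterministic growth rule, in the sense of Laplace transforms. The comparison has a small error per site and per step. On an expander this error is absorbed by growth at the boundary of the infected region, but in general the boundary is too small. We remove the error by a renormalisation that preserves the form of the comparison and loses only a bounded factor in total. This produces disjoint subgraphs, called traps, which hold the infection for a time exponential in their size.

Third, we link the traps through a connected set of few vertices. Their sizes may be spread over many scales, none of which carries enough weight to pay for the links. We therefore merge traps that can reach one another and use the others as relays, one scale at a time. The scheme is modelled on the strong disorder renormalisation of \cite{Fi,HIV}. A related merging procedure was used in \cite{MS} to prove extinction.

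The remainder of this section fixes notation. Part (b) is proved in Section~\ref{s:super} and part (a) in Section~\ref{s:sub}.

\subsection{Notation for graphs and random trees}

We write $B(x,R)$ for the subgraph induced by the vertices within distance $R$ of $x$. If $v$ is a vertex of a tree, the \emph{branches} at $v$ are the components left when $v$ is removed.

The limit $(\cT,o)$ is unimodular, that is, it satisfies the mass transport principle \cite{AL}. This remains true after conditioning on an event that does not depend on the root. An object is \emph{invariant} if it is defined measurably from $\cT$ and independent uniform labels on its vertices, without reference to the root. We use the following standard facts, see \cite[Sections 2 and 6]{AL}.
\begin{itemize}
\item[(U1)] An invariant set of vertices is almost surely empty or infinite. If it is nonempty with positive probability, it contains $o$ with positive probability.
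\item[(U2)] We have $\E[\deg o]>2$. For an invariant subforest $F$, put $\mathrm{exc}(F)=\E[(\deg_F o-2)\1_{\{o\in F\}}]$. If $\mathrm{exc}(F)>0$, then $F$ has an infinite component with positive probability.
\item[(U3)] An invariant set of ends almost surely does not have exactly one or two elements.
\item[(U4)] If an invariant set $C$ is nonempty and connected, then all components of $\cT\setminus C$ are finite.
\end{itemize}
For (U3), orienting the edges towards the selected end or line would give mean degree $2$. For (U4), let each vertex send unit mass to its nearest point in $C$.

\subsection{Graphical construction}

Each vertex carries a Poisson process of recovery marks of rate $1$, and each oriented edge carries a Poisson process of arrows of rate $\lambda$. An \emph{infection path} moves forward in time, may follow arrows, and avoids recovery marks. Then $\xi^A_t$ is the set of endpoints at time $t$ of infection paths starting in $A$ at time $0$. The process on a subgraph uses only the marks and arrows of that subgraph. The construction is invariant in law under time reversal, a property called self-duality.

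An event is \emph{increasing} if it is preserved by adding arrows and deleting recovery marks. Increasing events are positively correlated (Harris' inequality). An infected vertex infects a given neighbour, or itself, one unit of time later with probability at least $e^{-2}(1-e^{-\lambda})$. Since degrees are bounded, a process started from one vertex lives forever if and only if it infects infinitely many vertices, and in that case $|\xi_t|\to\infty$, almost surely.

\section{Supercritical regime}\label{s:super}

A finite connected graph $H$ is a \emph{trap of strength $B$} if there is an increasing family $\cS$ of nonempty configurations, containing the full one, such that the process on $H$ has the following properties.
\begin{itemize}
\item[(T1)] From any state in $\cS$ and for every integer $s\ge1$, the probability of extinction by time $s$ is at most $se^{-B}$.
\item[(T2)] From any nonempty state, with probability at least $B^{-3}$ the process is in $\cS$ at some integer time at most $B^{10}$. The same holds for the event that a prescribed vertex is infected.
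\end{itemize}
Part (b) of Theorem~\ref{t:main} rests on two propositions.

\begin{prop}[Finding traps]\label{p:traps}
Suppose that, with positive probability, the process with rate $\lambda$ survives on $\cT$. There are $\lambda'\in[\lambda/2,\lambda)$ and $c>0$ such that the following holds for all $\eps,B_0>0$ and all large $n$. The graph $G_n$ contains a connected set $Y$ with $|Y|\le\eps n$, and vertex-disjoint traps for the rate $\lambda'$, each disjoint from $Y$ and adjacent to it, whose strengths are at least $B_0$ and add up to at least $cn$.
\end{prop}

\begin{prop}[Linking traps]\label{p:link}
Given $\Delta$ and $\lambda$, there are $B_0,C<\infty$ with the following property. Let $G$ be a finite graph with degrees at most $\Delta$. Suppose that it contains a connected set $Y$ and vertex-disjoint traps of strengths $B_i\ge B_0$, each disjoint from $Y$ and adjacent to it. Then, for every integer $s\ge1$,
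$$\P[\tau_G\le s]\le s\exp\Big(-\frac34\sum_iB_i+C|Y|\Big).$$
\end{prop}

\begin{proof}[Proof of part (b) of Theorem~\ref{t:main}]
Take $\lambda'$ and $c$ from Proposition~\ref{p:traps}, then $B_0$ and $C$ from Proposition~\ref{p:link} for the rate $\lambda'$, and put $\eps=c/(4C)$. For large $n$ we obtain
\begin{equation}\label{e:final}
\P[\tau_{G_n}\le s]\le se^{-cn/2}\qquad\text{at the rate }\lambda'<\lambda.
\end{equation}
By monotonicity the same bound holds at the rate $\lambda$. Take $s=\lceil e^{cn/4}\rceil$.
\end{proof}

Proposition~\ref{p:traps} is proved in Sections \ref{s:cut}--\ref{s:renorm}, where we assume its hypothesis throughout. Proposition~\ref{p:link} is proved in Section~\ref{s:link}.

\subsection{Cutting the tree}\label{s:cut}

\begin{lem}\label{l:W}
There is an invariant set of vertices $W$ such that, with positive probability, the process survives on some component of $\cT\setminus W$ and $W$ contains a vertex with at least two infinite branches.
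\end{lem}

\begin{proof}
\emph{Case 1: with positive probability, the process survives locally on $\cT$.} We condition on this event. Put $3\kappa=\E[\deg o]-2>0$ and $p=1-\kappa/\Delta$. Let $F_\eta$ be the set of $x$ such that the process started from $x$ returns to $x$ at arbitrarily late times with probability at least $\eta$. From such an $x$, any given vertex is eventually infected with probability at least $\eta$. Choose $\eta>0$ with $\mathrm{exc}(F_\eta)>2\kappa$, and then an integer $j$ with $\sigma:=(\eta/2)^{1/j}>p$.

Let $W$ contain each vertex independently with probability $\eps$. Let $F$ consist of those $x\in F_\eta$ such that $B(x,R)$ avoids $W$ and such that, for each $y$ at distance $j$ from $x$, the process on $B(x,R)$ started from $x$ reaches $y$ by time $R$ with probability at least $\eta/2$. Taking $R$ large and then $\eps$ small, we have $\mathrm{exc}(F)>2\kappa$. Bond percolation with parameter $p$ lowers the excess by at most $\kappa$. By (U2), with positive probability some component of $F$ has percolation threshold at most $p$. Its branching number is then at least $1/p>1/\sigma$ \cite[Chapter 5]{LP}.

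Fix such a component and a root in it. If the distance $|y|$ from $y$ to the root is a multiple of $j$, divide the geodesic to $y$ into legs of length $j$, to be travelled one after the other. A leg from $x$ to $x'$ starts when $x$ is reached. It succeeds if the process on $B(x,R)$, started from $x$ at that moment, reaches $x'$ within time $R$, and if an independent coin attached to $x'$ shows heads. We bias the coin so that the success probability is exactly $\eta/2$. The event $E_y$ that all legs succeed has probability $\sigma^{|y|}$.

Let $y\wedge z$ be the last common ancestor of $y$ and $z$. Condition on the graphical construction within distance $R$ of the geodesic to $y$, and on the coins of this geodesic. This determines $E_y$. The legs towards $z$ that start more than $2R$ beyond $y\wedge z$ use none of this information, and they start at stopping times. Hence
$$\P[E_y\cap E_z]\le C\sigma^{|y|+|z|-|y\wedge z|}.$$
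Lyons' second moment theorem for quasi-independent percolation \cite{Ly}, \cite[Chapter~5]{LP} states that, under this bound and when the branching number exceeds $1/\sigma$, infinitely many $E_y$ occur with positive probability. So the process survives on a component of $\cT\setminus W$. The second requirement on $W$ holds almost surely.

\emph{Case 2: almost surely, the process does not survive locally.} We condition on the event that it survives. Each vertex is infected only during a bounded period, in which it sends finitely many arrows. So at every vertex there is a branch on which the process survives, and each such branch contains a smaller one at its first vertex. It follows that some end has the property that the process survives on every branch containing it. By (U3) there are at least three such ends, so some vertex has three surviving branches.

Call $v$ a \emph{fork} if it has three branches in which the process, started from the neighbour of $v$, survives with probability at least $\eta$. Choose $\eta>0$ so that the set $\Phi$ of forks is nonempty with positive probability, and condition on this event. If the process survives on a component of $\cT\setminus\Phi$ with positive probability, we take $W=\Phi$.

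Otherwise, a process on a subtree of $\cT$ that lives forever must infect infinitely many forks. Indeed, finitely many forks would launch only finitely many processes in the components of $\cT\setminus\Phi$, and these would all die. Let $F$ contain each fork independently with probability $p$. Take a fork $v$, remove one branch at $v$, and regard what remains as a tree rooted at $v$. Run the process from $v$ in this tree, forbidding the vertices of $F\setminus\{v\}$ to transmit. We claim that there is $c_1=c_1(\eta,\lambda)>0$ such that, for every $N$ and all $p\le p(N,\eta,\lambda)$,
\begin{equation}\label{e:many}
\P[\text{at least $N$ vertices of $F\setminus\{v\}$ are infected}]\ge c_1,
\end{equation}
where the probability includes the choice of $F$.

To see this, consider first the process without the restriction. Let $v_1=v,v_2,\dots$ be the forks in the order of their first infection. They all exist with probability at least $e^{-2}(1-e^{-\lambda})\eta$. Each $v_i$ has two children whose branches have survival probability at least $\eta$. Say that $v_i$ \emph{splits} if, one unit of time after its first infection, it has directly infected these two children, and the processes then started from them in their own branches both live forever. Given the past, this has probability bounded below in terms of $\eta$ and $\lambda$.

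So the number of splits among $v_1,\dots,v_m$ has mean at least $4c_1m$ for some $c_1>0$. As it is at most $m$, it is at least $2c_1m$ with probability at least $2c_1$. By induction, $k\ge1$ splits provide at least $k+1$ pairwise disjoint branches among their $2k$ surviving ones.

If $(1-p)^m\ge1/2$, then with conditional probability at least $1/2$ none of $v_2,\dots,v_m$ lies in $F$. In that case the restricted process reaches each $v_i$ at the same time as the unrestricted one. Each of the disjoint surviving processes infects infinitely many forks, hence a vertex of $F$. The first vertex of $F$ on the corresponding infection path is infected by the restricted process. This gives \eqref{e:many} when $2c_1m\ge N$.

Take $N>2/c_1$, and let $W$ contain each vertex of $F$ independently with probability $1/2$. Declare the infected vertices of $F\setminus W$, other than $v$, to be the offspring of $v$. Their subtrees are disjoint and unexplored, so we may repeat the construction in each of them, starting at the time of first infection. The resulting genealogy dominates a Galton--Watson process with mean $c_1N/2>1$. Therefore, with positive probability, the process survives on a component of $\cT\setminus W$. Finally, $W$ contains a fork by (U1).
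\end{proof}

\begin{prop}[Gates]\label{p:gates}
There are $\gamma,\theta>0$ such that for every $N$ one can find $\lambda'\in[\lambda/2,\lambda)$, integers $t,R\ge1$, a sequence $R_n\to\infty$ and, for large $n$, sets of edges $\Gamma_n\subseteq D_n$ of $G_n$ with $|\Gamma_n|\ge3\gamma n$ and the following properties. For each endpoint $x$ of an edge of $\Gamma_n$,
\begin{itemize}
\item[(i)] $B(x,R_n)$ is a tree;
\item[(ii)] the process with rate $\lambda'$ on $B(x,R)$ with the edges of $D_n$ removed, started from $x$, has at least $N$ infected vertices at time $t$ with probability at least $\theta$.
\end{itemize}
\end{prop}

\begin{proof}
On the event of Lemma~\ref{l:W}, there are almost surely at least two components of $\cT\setminus W$ on which the process survives. Indeed, a unique one would be an invariant connected set whose complement contains an infinite branch, contrary to (U4). Let each vertex outside the surviving components point to a neighbour that is closer to their union, breaking ties by labels. Following the pointers partitions $\cT$ into connected cells, each containing one surviving component. Let $D$ be the set of edges between different cells, and put $D=\emptyset$ off the event of Lemma~\ref{l:W}.

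By (U1), there is $\theta>0$ such that with positive probability $o$ belongs to an edge of $D$ from both endpoints of which the process, confined to the cell, survives with probability at least $4\theta$. Call this positive probability $40\gamma$. Recall that $|\xi_t|\to\infty$ on survival. Given $N$, we can therefore choose $t$ and then $R$ so that, with probability at least $20\gamma$, the root belongs to an edge of $D$ whose endpoints satisfy (ii) with $D$, $\lambda$ and $2\theta$ in place of $D_n$, $\lambda'$ and $\theta$. There are only finitely many graphs of radius $R$ with degrees at most $\Delta$. So we may lower $\lambda$ to some $\lambda'$ at the price of replacing $2\theta$ by $\theta$.

By L\'evy's zero--one law, $D$ can be approximated by a rule that decides on each edge from a labelled ball of fixed radius around it. Choose the rule to agree with $D$ on $B(o,R+2)$ except with probability $\gamma$, and apply it to $G_n$ with independent labels to define $D_n$. By local convergence, the expected number of edges of $D_n$ whose endpoints satisfy (ii) is at least $4\gamma n$ for large $n$. Fix labels attaining this number. If $R_n\to\infty$ slowly enough, only $o(n)$ edges violate (i), and we discard them.
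\end{proof}

We also need the connected set $Y$.

\begin{lem}\label{l:skel}
For every $\eps>0$ there is $R_Y$ such that, for large $n$, $G_n$ contains a connected set $Y$ with $|Y|\le\eps n$ that is within distance $R_Y$ of all but $\eps n$ vertices.
\end{lem}

\begin{proof}
As $\cT$ has infinitely many ends, $|B(o,r)|/r\to\infty$ almost surely. Call a vertex $x$ of $G_n$ thin if $|B(x,r)|<20r/\eps$, and choose $r$ so that there are at most $\eps n/2$ thin vertices for large $n$. Let $U$ be a maximal set of non-thin vertices at mutual distances greater than $2r$. Then $|U|\le\eps n/(20r)$, and every non-thin vertex is within distance $R_Y=2r$ of $U$.

Partition the $2r$-neighbourhood of $U$ into connected Voronoi cells, contract each cell to a point, and take a minimal subtree of the contracted graph that contains all cells. Its other vertices are thin. Its leaves are cells, so the degrees of the cells add up to at most $2|U|$. Undo the contraction, joining each edge that enters a cell to the centre of that cell. We obtain a connected set containing $U$, with at most $\eps n/2+2|U|(2r+1)\le\eps n$ vertices.
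\end{proof}

\subsection{A symmetric walk that the infection can follow}\label{s:walk}

Put $\chi=e^{-2}(1-e^{-\lambda/2})$ and $\nu_0=\theta\gamma/2$. Fix $N$ such that
\begin{equation}\label{e:N}
\chi^2\theta^2\nu_0N\ge16,
\end{equation}
and take $\lambda',t,R$ from Proposition~\ref{p:gates}. Until the end of Section~\ref{s:renorm}, the infection rate is $\lambda'$. Put $R'=3R+2$. The remaining constants are chosen in the following order: a number $\beta$, a large integer $j$, then $\eps$, and finally $n$. We may decrease the $\eps$ of Proposition~\ref{p:traps} as we please.

The edges of $\Gamma_n$ are called \emph{gates}. For each gate $g$, fix an endpoint $x_g$. Take $Y$ from Lemma~\ref{l:skel}, and discard the gates for which the distance from $x_g$ to $Y$ is at most $R'$ or more than $R_Y$. If $\eps$ is small, at least $2\gamma n$ gates remain.

A \emph{port} is a gate with an orientation. For ports $e,f$ of gates $g,g'$, with $x_{g'}\in B(x_g,R')$, let $p(e,f)$ be the probability that there is an infection path from $(x_g,0)$ to $(x_{g'},2t+2)$ inside $B(x_g,R')$. Note that $p(e,f)\ge p_0$ for some $p_0=p_0(R,t,\lambda')>0$.

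\begin{lem}\label{l:q}
One can retain at least $\gamma n$ gates, and find a symmetric stochastic matrix $q$ on their ports, such that whenever $q(e,f)>0$:
\begin{itemize}
\item[(i)] $e\ne f$, and the heads of $e$ and $f$ are joined by a path of length at most $2R$ that avoids $D_n$;
\item[(ii)] $p(e,f)\ge2q(e,f)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\zeta^e$ be the infected set at time $t$ in Proposition~\ref{p:gates}(ii), started from the head of $e$. If $|\zeta^e|\ge N$, select $N$ of its elements by any rule. Let $\kappa(e,z)$ be $1/N$ times the probability that $z$ is selected. Then
$$\sum_z\kappa(e,z)\ge\theta,\qquad N\kappa(e,z)\le\P[z\in\zeta^e]\le1.$$
Take $\zeta^e$ and $\zeta^f$ independent. The indicator that they intersect is at least the fraction of the points selected from $\zeta^e$ that lie in $\zeta^f$. By self-duality, whenever the last sum below is positive,
\begin{equation}\label{e:gram}
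p(e,f)\ge\chi^2\,\P[\zeta^e\cap\zeta^f\ne\emptyset]\ge\chi^2N\sum_z\kappa(e,z)\kappa(f,z).
\end{equation}

Repeat the following two operations for as long as possible. Delete a vertex $z$ that receives total $\kappa$-mass less than $\nu_0$ from the remaining ports. Delete a gate having a port that gives mass less than $\theta/2$ to the remaining vertices. (Vertices are deleted only as arguments of $\kappa$, not from the graph.) Each deleted gate has a port that gave more than $\theta/2$ to vertices deleted before it. The total of such masses is at most $\nu_0n$. Hence at most $\gamma n$ gates are deleted.

For each remaining port $e$, normalise $\kappa(e,\cdot)$ to a probability $\tilde\kappa(e,\cdot)$ on the remaining vertices. On these vertices, $\kappa\le\tilde\kappa\le2\kappa/\theta$ and $\nu(z):=\sum_e\tilde\kappa(e,z)\ge\nu_0$. Fix $z$ and put $a_e=\tilde\kappa(e,z)/\nu(z)$. These numbers add up to $1$, and are at most $1/4$ by \eqref{e:N}. We use Durbin's formula for sampling two distinct units \cite{Du}. Put $M_z(e,e)=0$ and, for $e\ne f$,
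$$M_z(e,f)=a_ea_f\Big(\frac1{1-2a_e}+\frac1{1-2a_f}\Big)\Big/\Big(1+\sum_h\frac{a_h}{1-2a_h}\Big).$$
Then $M_z$ is symmetric, $\sum_fM_z(e,f)=a_e$, and $M_z(e,f)\le2a_ea_f$. The matrix $q=\sum_z\nu(z)M_z$ is thus symmetric and stochastic, it satisfies (i), and
$$q(e,f)\le\frac8{\theta^2\nu_0}\sum_z\kappa(e,z)\kappa(f,z).$$
Now (ii) follows from \eqref{e:gram} and \eqref{e:N}.
\end{proof}

From now on, only the retained gates are considered. Put $R_2=\max(R',R_Y)$. In the graph $G_n\setminus Y$, take the vertices within distance $R_2$ of some $x_g$, and let $H$ be a component of the subgraph they induce. Let $X$ be the set of gates with $x_g\in H$. The graph $H$ is adjacent to $Y$, and it contains $B(x_g,R')$ for each $g\in X$. In particular, $q$ does not lead out of $X$. We will show that $H$ is a trap of strength proportional to $|X|$. Until the end of Section~\ref{s:renorm}, the process runs on $H$.

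A \emph{route} $\omega$ is a sequence of $j$ steps $(e_1,f_1),\dots,(e_j,f_j)$, where $q(e_i,f_i)>0$ and $e_{i+1}$ is the reversal of $f_i$. It starts at the gate of $e_1$ and ends at the gate of $f_j$. Its weight is $\pi(\omega)=\frac12\prod_iq(e_i,f_i)$. Let $K(g,g')$ be the total weight of the routes from $g$ to $g'$. This is a symmetric stochastic matrix on $X$.

By Lemma~\ref{l:q}(i), a route traces a non-backtracking path, and the edges of $D_n$ on this path are exactly its gates. For large $n$ the path lies in a ball that is a tree. Consequently,
\begin{equation}\label{e:unique}
\text{a segment of a route is determined by its first and last gates.}
\end{equation}
Since $q\le1/2$, it follows that $K(g,g')\le2^{-j}$.

Write $\la w,f\ra=\sum_{g\in X}w(g)f(g)$. For a random function $f\ge0$ on $X$ and a deterministic function $m$, we write
$$f\succeq_am\qquad\text{if}\qquad\E\big[e^{-\la w,f\ra}\big]\le e^{-\la w,m\ra}\ \text{ for all }w:X\to[0,a].$$
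This relation composes with linear maps. If $f\succeq_am$ and if, conditionally on a $\sigma$-field determining $f$, we have $f'\succeq_aQf$ for a symmetric substochastic matrix $Q$, then $f'\succeq_aQm$. Also, $f\succeq_am$ and $f\succeq_am'$ imply $f\succeq_a(m+m')/2$.

We use Janson's inequality \cite{Ja} in the form given by Riordan and Warnke \cite{RW}, and recall its short proof.

\begin{lem}\label{l:janson}
Let $E_i$ be finitely many increasing events, each determined by a specified part of a family of independent Poisson processes and Bernoulli variables. Write $i\sim k$ if the two parts overlap, and let $c_i\ge0$. If $\sum_{k\sim i}c_k\P[E_k\mid E_i]\le C$ for all $i$, then the probability that no $E_i$ occurs is at most $\exp(-\sum_ic_i\P[E_i]/C)$.
\end{lem}

\begin{proof}
Put $Z=\sum_kc_k\1_{E_k}$ and $Z_i=\sum_{k\sim i}c_k\1_{E_k}$. The variable $Z-Z_i$ is independent of $E_i$, and $\1_{E_i}(1-e^{-sZ_i})$ is increasing. So Harris' and Jensen's inequalities give
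$$\E[\1_{E_i}e^{-sZ}]\ge\E[\1_{E_i}e^{-sZ_i}]\,\E[e^{-s(Z-Z_i)}]\ge\P[E_i]\,e^{-sC}\,\E[e^{-sZ}].$$
Thus $-\frac{d}{ds}\log\E[e^{-sZ}]\ge e^{-sC}\E[Z]$. Integrate over $s\ge0$.
\end{proof}

Put $T=j(2t+2)$, and let $A(\xi)=\{g\in X:x_g\in\xi\}$. Here and below, $\xi$ denotes an arbitrary deterministic initial state.

\begin{lem}\label{l:onestep}
There are $\beta,C_1\ge1$ and $c_0\ge8/\beta$, independent of $j$ and $\eps$, such that, with $a_*=1/(C_1j)$ and for large $n$,
$$\1_{A(\xi_T)}\succeq_{a_*}c_0\min(1,\beta K\1_{A(\xi)}).$$
\end{lem}

\begin{proof}
Write $A=A(\xi)$ and $f=\min(1,\beta K\1_A)$. Given $w\le a_*$, mark each gate $g$ independently with probability $1-e^{-w(g)}\in[w(g)/2,a_*]$. Then $\E[\exp(-\la w,\1_{A(\xi_T)}\ra)]$ is the probability that $A(\xi_T)$ contains no marked gate.

For a route $\omega$ starting in $A$, let $F_\omega$ be the event that, for each $i$, the infection path defining $p(e_i,f_i)$ exists during the $i$-th time interval of length $2t+2$. Then $\P[F_\omega]=\prod_ip(e_i,f_i)$. If $\omega$ ends at $g$, let $E_\omega=F_\omega\cap\{g\text{ is marked}\}$, and put
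$$\alpha(\omega)=\pi(\omega)\frac{f(g)}{K\1_A(g)}\le\beta\pi(\omega),\qquad c_\omega=\frac{\alpha(\omega)}{\P[F_\omega]}.$$
The values of $\alpha$ on the routes ending at $g$ add up to $f(g)\le1$. Hence $\sum_\omega c_\omega\P[E_\omega]\ge\la w,f\ra/2$.

We now fix $\omega$ and bound $\sum_{\omega'\sim\omega}c_{\omega'}\P[E_{\omega'}\mid E_\omega]$. Say that $\omega'$ meets $\omega$ at step $i$ if the balls used by their $i$-th steps intersect. If all meetings occur at steps in $[i_1,i_2]$, then
\begin{equation}\label{e:ratio}
\frac{\P[F_{\omega'}\mid F_\omega]}{\P[F_{\omega'}]}\le\prod_{i=i_1}^{i_2}\frac1{p(e_i',f_i')}.
\end{equation}
Let $C$ bound the number of gates within distance $3R'$ of a vertex.

Consider first the routes $\omega'$ that end at a different gate from $\omega$. Let $i_1$ and $i_2$ be the first and last meetings. By \eqref{e:unique}, there are at most $C^2$ choices for the steps of $\omega'$ from $i_1$ to $i_2$. Each of these steps contributes a factor $q/p\le1/2$. The weights of the earlier steps, and those of the later steps, add up to at most $1$, because $q$ is doubly stochastic. Including the mark at the end of $\omega'$, these routes contribute at most $a_*\beta C^2j$. This is at most $1$ if $C_1=\beta C^2$.

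Next consider the routes that end at the same gate as $\omega$. Those that never meet $\omega$ contribute at most $1$. Those whose first meeting is at step $j-l+1$ contribute at most $p_0^{-l}$ by \eqref{e:ratio}. By the previous counting, they also contribute at most $C\beta2^{-l}$.

So Lemma~\ref{l:janson} applies with the constant
$$C_\beta=2+\sum_{l\ge1}\min(p_0^{-l},C\beta2^{-l}),$$
and gives the claim with $c_0=1/(2C_\beta)$. By dominated convergence, $C_\beta/\beta\to0$ as $\beta\to\infty$. Choose $\beta$ with $c_0\beta\ge8$.
\end{proof}

The matrix $K$ need not be irreducible, so we perturb it. Let $J$ be a symmetric stochastic matrix on $X$ with $J(g,g)\ge1/2$, which equals a positive constant (depending only on $R_2$ and $\Delta$) on distinct gates at distance at most $2R_2+1$ in $H$, and vanishes on other pairs. It is irreducible by the definition of $H$.

Each gate $g$ with $J\1_{A(\xi)}(g)>0$ lies in $A(\xi_T)$ on a local increasing event whose probability is bounded below. Each of these events overlaps boundedly many others. Marking gates as above, Lemma~\ref{l:janson} gives $\1_{A(\xi_T)}\succeq_1c_2J\1_{A(\xi)}$, for some $c_2>0$ independent of $n$. Put
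$$\eps_1=\min\Big(2^{-j},\frac{c_2}{c_0\beta}\Big),\qquad P=(1-\eps_1)K+\eps_1J,\qquad v_0(\xi)=\min(1,\beta P\1_{A(\xi)}).$$
The entries of $P$ are at most $2^{1-j}$. Averaging our two bounds yields
\begin{equation}\label{e:base}
\1_{A(\xi_T)}\succeq_{a_*}\frac{c_0}2\,v_0(\xi).
\end{equation}

\begin{lem}\label{l:heat}
If $j$ is large, then $|X|\to\infty$ as $n\to\infty$, uniformly in $H$, and for large $n$ the following hold for even $L$.
\begin{itemize}
\item[(i)] If $e^{j^2}\le L\le|X|^6$, all entries of $P^L$ are at most $L^{-1/7}$.
\item[(ii)] If $L\ge|X|^3$, all entries of $P^L$ are within $e^{-\sqrt{|X|}}$ of $1/|X|$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Q=P^2$. Suppose that each gate belongs to a set of $m$ gates that is connected by pairs with $Q\ge c$. For $f=Q^l(g,\cdot)$, the spectral theorem gives $\la f,(I-Q)f\ra\le1/l$. Each of the connected sets contains a point where $f\le1/m$. By the Cauchy--Schwarz inequality along a path to this point,
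\begin{equation}\label{e:nash}
\max f\le\frac1m+\sqrt{\frac m{cl}}\le\frac2{m\sqrt c}\qquad\text{if }m^3\le l.
\end{equation}
Every row of $q$ has an entry at least $1/D$, where $D=D(R,\Delta)$. Following such entries from any gate gives $s_n=\lfloor R_n/(2jR')\rfloor$ distinct gates along which $Q\ge D^{-2j}/16$. In particular $|X|\ge s_n\to\infty$. For $L\le s_n^3$, \eqref{e:nash} bounds the entries of $P^L$ by $16D^jL^{-1/3}$. This is at most $L^{-1/7}$ when $L\ge e^{j^2}$ and $j$ is large.

Because of $J$, the whole of $X$ is connected by pairs with $Q\ge c_*$, where $c_*>0$ does not depend on $n$. For $s_n^3<L\le|X|^6$, \eqref{e:nash} gives the bound $2c_*^{-1/2}L^{-1/6}$, which is at most $L^{-1/7}$ for large $n$. Finally, the spectral gap of $Q$ is at least $c_*/|X|^2$, which implies (ii).
\end{proof}

\subsection{Renormalisation}\label{s:renorm}

The following lemma is the key estimate. It says that the relation $\succeq$ passes through a concave function of a well-spread average, with almost no loss.

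\begin{lem}[Smoothing]\label{l:smooth}
Let $Q$ be a symmetric stochastic matrix on $X$ with entries at most $1/r$. Let $b\ge1$ and $0<\eta\le1/2$. If $f\succeq_am$ with $m\ge0$, then
$$\min(1,bQf)\succeq_{(1-\eta)a/b}(1-\delta)\min\big(1,(1-\eta)bQm\big),$$
where $\delta=3\exp(-\frac14\eta^2\sqrt{ar/b})$.
\end{lem}

\begin{proof}
Put $h=\sqrt{ar/b}$. We may assume that $h\ge1$, since otherwise $\delta>1$. Fix $0\le w\le(1-\eta)a/b$. Let $\Pi=(y_i)$ be a Poisson process on $X$ with intensity $w/h$, independent of $f$. Put
$$\ell_i(x)=hb\,Q(y_i,x),\qquad\ell=\sum_i\ell_i,\qquad\tilde\ell_i=\ell_i\1_{\{\ell\le a\}},\qquad F_\Pi(f)=\sum_i\min\big(h,\la\tilde\ell_i,f\ra\big).$$
Averaging over $\Pi$ gives $\E_\Pi[F_\Pi(f)]\le\la w,\min(1,bQf)\ra$. By H\"older's inequality,
\begin{equation}\label{e:holder}
\log\E\big[e^{-\la w,\min(1,bQf)\ra}\big]\le\E_\Pi\Big[\log\E\big[e^{-F_\Pi(f)}\bigm|\Pi\big]\Big].
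\end{equation}
Define $\varphi(z)=-\log(e^{-h}+(1-e^{-h})e^{-z})$, and note that $e^{-\min(h,z)}\le e^{-\varphi(z)}$ for $z\ge0$. Apply this to each term of $F_\Pi$ and expand the product. Every linear form that appears is a sum of some of the $\tilde\ell_i$, so its coefficients are at most $a$. The hypothesis applies to each of them, and summing again gives
$$\E\big[e^{-F_\Pi(f)}\bigm|\Pi\big]\le\exp\Big(-\sum_i\varphi(\la\tilde\ell_i,m\ra)\Big).$$

The variable $\ell(x)$ is compound Poisson, with mean at most $(1-\eta)a$ and jumps at most $hb/r=a/h$. Chernoff's bound with parameter $\eta h/(2a)$ shows that
$$\P[\ell(x)+a/h>a]\le\delta_1:=2e^{-\eta^2h/4}.$$
The function $\varphi$ is increasing and concave with $\varphi(0)=0$, so $\varphi(sz)\ge s\varphi(z)$ for $s\in[0,1]$. By Mecke's formula,
$$\E_\Pi\Big[\sum_i\varphi(\la\tilde\ell_i,m\ra)\Big]\ge(1-\delta_1)\sum_y\frac{w(y)}h\,\varphi\big(hb\,Qm(y)\big).$$
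Finally, $\varphi(h/(1-\eta))\ge h-e^{-\eta h}$. By concavity, $\varphi(z)\ge(1-e^{-\eta h})\min(h,(1-\eta)z)$ for all $z\ge0$. Substituting in \eqref{e:holder} completes the proof.
\end{proof}

Put $a=a_*/(2\beta)$, which is a constant multiple of $1/j$. Define
$$L_0=1,\quad L_1=2\lceil e^{j^2}\rceil,\quad L_{k+1}=L_k^2\ \ (k\ge1),\qquad g_k=\tfrac12\,8^{-k}.$$
Let $k_*$ be the first index with $L_{k_*}\ge|X|^3$, so that $L_{k_*}\le|X|^6$. For $k\le k_*$, the entries of $P^{L_k}$ are at most $1/r_k$, where $r_0=2^{j-1}$ and $r_k=L_k^{1/7}$ for $k\ge1$. Put
$$\delta_k=3\exp\big(-g_k^2\sqrt{ar_k}/5000\big).$$
The sequence $L_k$ grows doubly exponentially, while $g_k$ decays exponentially. We can therefore fix $j$ so large that Lemma~\ref{l:heat} holds and
\begin{equation}\label{e:small}
(L_{k+1}/L_k)\,\delta_k\le g_k/20\qquad\text{for all }k\ge0.
\end{equation}
This choice does not depend on $\eps$ or $n$. Define increasing functions of the configuration by
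$$v_{k+1}=\min\big(1,(1+g_k/4)P^{L_{k+1}}v_k\big),$$
and put $a_0=a$ and $a_{k+1}=a_ke^{-2g_k}$. Note that $a_k\ge a/4$ for all $k$.

\begin{prop}\label{p:induct}
For all $k\le k_*$ and all $\xi$,
\begin{equation}\label{e:ind}
v_k(\xi_{L_kT})\succeq_{a_k}(1-\delta_k)\min\big(1,(1+g_k)P^{L_k}v_k(\xi)\big).
\end{equation}
Moreover, for $k<k_*$,
\begin{equation}\label{e:down}
v_k(\xi_{L_{k+1}T})\succeq_{a/4}(1-g_k/20)\,v_{k+1}(\xi).
\end{equation}
\end{prop}

\begin{proof}
For $k=0$, apply Lemma~\ref{l:smooth} to \eqref{e:base} with $Q=P$, $b=\beta$ and $\eta=1/2$, and use $c_0\beta\ge8$.

Assume \eqref{e:ind} for some $k<k_*$. Write $g=g_k$, $\eta=g/20$, $l=L_{k+1}/L_k$ and $Q=P^{L_{k+1}}$. Since $v_k\le1$, the right side of \eqref{e:ind} is at least $(1-\delta_k)P^{L_k}v_k(\xi)$. Composing this linear bound $l-1$ times and using \eqref{e:small}, we get
$$v_k(\xi_{(l-1)L_kT})\succeq_{a_k}(1-\eta)P^{(l-1)L_k}v_k(\xi).$$
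For the last step we use \eqref{e:ind} in full, followed by Lemma~\ref{l:smooth} with the matrix $P^{L_k}$ and $b=1+g$. The error in that lemma is at most $\delta_k$. With $a'=(1-\eta)a_k/(1+g)$, this gives
$$v_k(\xi_{L_{k+1}T})\succeq_{a'}(1-\delta_k)^2\min\big(1,(1-\eta)^2(1+g)Qv_k(\xi)\big)\ge(1-\eta)\,v_{k+1}(\xi),$$
because $(1-\delta_k)^2\ge1-\eta$ and $(1-\eta)^2(1+g)\ge1+g/4$. This proves \eqref{e:down}.

Now apply Lemma~\ref{l:smooth} once more, with the matrix $Q$ and $b=1+g/4$. The error is at most $\delta_{k+1}$, and $(1-\eta)a'/b\ge a_{k+1}$. We obtain
$$v_{k+1}(\xi_{L_{k+1}T})\succeq_{a_{k+1}}(1-\delta_{k+1})\min\big(1,(1-\eta)^2(1+g/4)Qv_{k+1}(\xi)\big).$$
Since $(1-\eta)^2(1+g/4)\ge1+g/8$, this is \eqref{e:ind} for $k+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:traps}]
Put $m=|X|$, $b=a/4$, $g=g_{k_*}$ and $T_*=L_{k_*}T$. Note that $g\ge\frac12(\log m)^{-3}$ and $T_*\le m^6T$. Let $M(\xi)=\sum_{x\in X}v_{k_*}(\xi)(x)$. This is an increasing function of $\xi$, equal to $m$ on the full configuration. It vanishes if $A(\xi)=\emptyset$, and is at least $1$ otherwise, because $v_0\ge P\1_A$ and $v_{k+1}\ge P^{L_{k+1}}v_k$. By \eqref{e:ind} and Lemma~\ref{l:heat}(ii), for large $n$,
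\begin{equation}\label{e:top}
v_{k_*}(\xi_{T_*})\succeq_b\min\big(1/2,(1+g/4)M(\xi)/m\big).
\end{equation}
Taking $w\equiv b$, we find
\begin{equation}\label{e:lyap}
\E\big[e^{-bM(\xi_{T_*})}\big]\le e^{-b(1+g/4)M(\xi)}+e^{-bm/2}.
\end{equation}
Let $\cS=\{M\ge m/4\}$ and $B=bm/5$. From a state in $\cS$, iterating \eqref{e:lyap} bounds the probability of extinction by time $s$ by $e^{-bm/4}+se^{-bm/2}\le se^{-B}$. This is (T1).

Every vertex of $H$ is within distance $R_2$ of some $x_g$. Up to a constant factor in probability and a constant delay, it thus suffices to check (T2) from a state with $M\ge1$, and for prescribed vertices of the form $x_g$. Observe the process at multiples of $T_*$, kill it when $M=0$, and call $M_i$ the successive values of $M$. By \eqref{e:lyap},
$$\P[M_i=0]\le e^{-b}+ie^{-bm/2},\qquad\E[e^{-bM_i};M_i\ge1]\le e^{-bgi/4}+ie^{-bm/2}.$$
For $i=m^2$ and large $m$, it follows that $\P[M_i\ge m/4]\ge(1-e^{-b})/2$. This is the first half of (T2).

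For the second half, compose \eqref{e:top}, then \eqref{e:down} for $k=k_*-1,\dots,0$, and then \eqref{e:base}. At a certain integer time $s\le4T_*$ we get $\1_{A(\xi_s)}\succeq_bc_0/(4m)$. So any given gate lies in $A(\xi_s)$ with probability at least $1-e^{-bc_0/(4m)}$, which suffices for large $m$.

Thus each component $H$ is a trap of strength $b|X|/5$. The strengths tend to infinity uniformly and add up to at least $b\gamma n/5$. Neither $b$ nor $\gamma$ depends on $\eps$.
\end{proof}

\subsection{Linking the traps}\label{s:link}

We now prove Proposition~\ref{p:link}. We may assume that there is at least one trap. The first step is to replace $Y$ by a line.

Walk around a spanning tree of $Y$, repeating vertices where necessary, to obtain a sequence $y_1,\dots,y_L$ with the following properties. Consecutive terms are equal or adjacent. Each trap is assigned its own position $p$, and has a vertex, its \emph{anchor}, adjacent to $y_p$. Each vertex of $Y$ appears at most $2\Delta+1$ times, and $L\le(2+\Delta)|Y|$.

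The \emph{line process} is a chain in discrete time. Its state consists of a set of occupied positions and a configuration in each trap. The traps evolve as contact processes. In addition, during $[s,s+1]$, an occupied position may occupy a neighbouring position or infect its anchor, and an infected anchor may occupy its position. Each such move takes place if a bit attached to the move and to $s$ equals $1$, and if the anchor involved, if any, has no recovery mark in $[s,s+1]$. Positions are vacated unless a move occupies them. The bits are independent Bernoulli variables with parameter $\rho$.

For some $\rho=\rho(\Delta,\lambda)>0$, this chain can be coupled so that it is empty whenever the contact process on $G$ is. To see this, define a bit for each move as the product of a fair coin and the indicators of the following events: the vertices of $Y$ involved have no recovery mark in $[s,s+1]$, and the required arrow, if any, appears in this interval. These bits are independent of the graphical construction inside the traps. Each involves at most three indicators, and shares them with at most $C(\Delta)$ other bits. Whatever the values of those other bits, they retain conditional probability at least $2^{-C(\Delta)}$ when the indicators are set to $1$, thanks to the coins. So each bit equals $1$ with probability at least some $\rho>0$ given all the others, and the bits dominate an independent family.

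For an interval $I$ of positions, the process on $I$ uses only the positions in $I$ and their traps. The processes on disjoint intervals are independent. We say that $I$ is a \emph{$(B,u)$-block} if there are increasing families $\cS\subseteq\cA$ of nonempty states on $I$, containing the full state, with the following properties.
\begin{itemize}
\item[(B1)] From $\cS$, the process on $I$ leaves $\cA$ by time $s$ with probability at most $se^{-B}$, for all $s\ge1$.
\item[(B2)] From $\cA$, or from one occupied endpoint of $I$, each of the following happens within time $e^u$ with probability at least $e^{-u}$: reaching $\cS$, occupying the left endpoint, occupying the right endpoint.
\end{itemize}
We call $B$ the strength of the block. The position of a trap of large strength $B$ is a $(B,u)$-block as soon as $e^u\ge B^{12}$, with $\cA$ the set of states in which the trap is nonempty.

The \emph{gap} between two disjoint intervals has \emph{cost $d$ at scale $u$} if, in each direction, occupation of one of the two facing endpoints leads to occupation of the other within time $(1+d)e^u$ with probability at least $e^{-d}$, using only these endpoints and the positions between them. In the next two lemmas, $u$ is larger than an absolute constant.

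\begin{lem}[Merging]\label{l:merge}
Let $I_1<\dots<I_m$ be $(B_i,u)$-blocks, with $2\le m\le e^u$ and $900u\le B_i\le e^u$, separated by gaps of cost at most $8u$ at scale $u$. Then the smallest interval containing them satisfies \textup{(B1)} with $B=\sum_iB_i-24um$, and \textup{(B2)} with time $e^{16u}$ and probability $e^{-3u}$.
\end{lem}

\begin{proof}
Let $\cS_i\subseteq\cA_i$ be the families of $I_i$. Let $\phi_i$ be the probability, as a function of the initial state, that the process on $I_i$ is outside $\cA_i$ at some time at most $e^{20u}$. Let $\cA$ be the set of states lying in at least one $\cA_i$, and put
$$\cS=\{\phi_i\le e^{23u-B_i}\text{ for all }i\}.$$
States in $\cS$ lie in every $\cA_i$, and the full state lies in $\cS$.

We claim that from $\cA$, or from an occupied endpoint, the process is in $\cS$ at time $\lfloor e^{15u}\rfloor$ with probability at least $e^{-u}/2$. With probability at least $e^{-u}$, some block reaches $\cS_i$ within time $e^u$. Once a block has reached $\cS_i$, it stays in $\cA_i$ for a further time $e^{15u}$, except with probability $e^{-3u}$. From any state in $\cA_i$, it brings a given neighbour $I_k$ to $\cS_k$ within time $e^{2u}$ with probability at least $e^{-10u}$. The probability that it stays in $\cA_i$ and that $e^{11u}$ successive attempts all fail is at most $\exp(-e^u/2)$.

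Proceeding outwards from the first block, we see that every block reaches its $\cS_i$ before time $e^{15u}$, except with conditional probability $2me^{-3u}$. By (B1), once $\cS_i$ has been reached, the conditional mean of $\phi_i$ at time $\lfloor e^{15u}\rfloor$ is at most $2e^{20u-B_i}$. Markov's inequality and a union bound over $i$ prove the claim, and (B2) follows.

Now start from $\cS$. By independence, the probability of leaving $\cA$ by time $e^{20u}$ is at most $\prod_i\phi_i\le\exp(23um-\sum_iB_i)$. By the claim, the probability of staying in $\cA$ during $[1,e^{20u}]$ without visiting $\cS$ is at most $\exp(-e^{3u})\le\exp(-\sum_iB_i)$. Hence the probability of leaving $\cA$ before the next visit to $\cS$ is at most $e^{-B}$. There are at most $s$ visits to $\cS$ before time $s$, which gives (B1).
\end{proof}

\begin{lem}[Relays]\label{l:relay}
Let $J_1<\dots<J_m$ lie between intervals $I$ and $I'$, and let $d_0,\dots,d_m$ be the costs at scale $u$ of the successive gaps. Suppose that each $J_i$ satisfies \textup{(B1)} with $B\ge900u$, and \textup{(B2)} with time $e^{16u}$ and probability $e^{-3u}$. Call $J_i$ useful if $d_{i-1},d_i\in[8u,e^u]$, and let $m'$ be the number of useful $J_i$. Then, at scale $30u$, the gap between $I$ and $I'$ has cost
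$$d=\sum_{i=0}^md_i-um'+3u(m-m')\ge um.$$
\end{lem}

\begin{proof}
By symmetry, we consider a crossing from left to right. From its left endpoint, the interval $J_i$ and the following gap are crossed with probability at least $e^{-3u-d_i}$. If $J_i$ is useful, we can do better. First bring it to $\cS$, which succeeds with probability at least $e^{-3u}$. Then make $k=\lfloor e^{8u}\rfloor$ successive attempts, each lasting at most $e^{17u}$, to cross the following gap. An attempt that starts in $\cA$ succeeds with probability at least $q=e^{-3u-d_i}$, and the block leaves $\cA$ during the attempts with probability at most $1/2$. The probability $s$ that some attempt succeeds therefore satisfies $s\ge kq(1/2-s)$. Since $kq\le1$, we get $s\ge kq/4$. So $J_i$ and the following gap are crossed with probability at least $e^{u-d_i}$, within time $e^{26u}$.

Multiplying these probabilities gives $e^{-d}$. We have $d\ge um$ and $d\ge\frac78\sum_id_i$. Hence the total time, which is at most $\sum_i(1+d_i)e^u+me^{26u}$, is at most $(1+d)e^{30u}$.
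\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:link}]
We maintain a sequence of disjoint intervals, each with a strength for which (B1) holds, and a cost for each gap between consecutive intervals. Initially the intervals are the positions of the traps, and the cost of a gap is its length times $\max(1,\log(1/\rho))$. The sequence is modified in stages $u=u_0,30u_0,30^2u_0,\dots$, where $u_0$ is a large constant. We stop as soon as a single interval remains.

At stage $u$, an original trap is \emph{asleep} if its strength satisfies $B^{12}>e^u$. All other intervals are \emph{awake}. We take $B_0=e^{u_0}$, so that at first all traps are asleep. A trap that wakes at stage $u$ has $B>e^{u/360}$. At the start of stage $u$, all costs will be valid at scale $u$, and each awake interval will be a $(B,u)$-block with $900u\le B\le e^u$. Put $\kappa=30^3$. A stage has three steps.

\smallskip
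\emph{Step 1.} Consider the maximal runs of awake intervals separated by gaps of cost at most $8u$. A run with at most $e^u$ members forms one group. A longer run is split into groups of between $e^u/3$ and $e^u$ consecutive members. Merge each group with at least two members by Lemma~\ref{l:merge}. The resulting strengths lie between $900u$ and $e^{2u}$.

Call an interval \emph{weak} if its strength is now less than $\kappa u$. Sleeping traps and groups from split runs are not weak. So a gap next to a weak interval has cost more than $8u$, unless the interval on its other side is asleep.

\emph{Step 2.} While at least two intervals remain and the first or last one is weak, discard it together with its gap.

\emph{Step 3.} Remove all other weak intervals, and use Lemma~\ref{l:relay} to assign costs to the new gaps.
\smallskip

The conditions required at the start of stage $30u$ are now met. The procedure stops, since for large $u$ all intervals are weak.

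The sum of all strengths and costs never increases. Let $\Sigma$ be its initial value. At the start of stage $u$, call an interval \emph{large} if its strength is at least $e^{u/360}$, and call a gap large if its cost exceeds $e^u$. There are at most $\Sigma e^{-u/360}$ large objects. We follow the quantity
$$\Psi=(\text{sum of strengths})-\kappa\,(\text{sum of costs}).$$

In Step 1, the strengths decrease by at most $48u$ for each gap that is absorbed. If the gap has cost at least $u/30$, its disappearance compensates for this loss. If its cost is smaller, it was not created in Step 3 of the previous stage. It was then passed over in Step 1 of that stage, so it is next to an interval that was asleep or came from a split run. Such an interval is large.

In Step 2, a strength less than $\kappa u$ is discarded along with a gap. This does not decrease $\Psi$ unless the neighbouring interval is asleep, and hence large.

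In Step 3, removing a useful interval loses a strength less than $\kappa u$ and lowers the costs by $u$, so it does not decrease $\Psi$. Removing any other interval decreases $\Psi$ by at most $4\kappa u$. Such an interval is next to a sleeping trap or to a large gap.

Each large object thus accounts for at most four losses, each of at most $4\kappa u$. If $u_0$ is large, the total decrease of $\Psi$ over all stages is at most
$$\sum_u16\kappa u\,e^{-u/360}\,\Sigma\le\Sigma/4.$$
The initial costs add up to at most a constant times $|Y|$. The last remaining interval therefore has strength at least $\frac34\sum_iB_i-C|Y|$. Its full state belongs to $\cS$, so (B1) gives the result.
\end{proof}

\section{Subcritical regime}\label{s:sub}

The next lemma is essentially contained in \cite{JLM}. We include its proof, because we need it at the critical point and without any ergodicity assumption.

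\begin{lem}\label{l:sub}
If the process with rate $\lambda$ dies out on almost every $\cT$, then $n^{-1}\log\E[\tau_{G_n}]\to0$.
\end{lem}

\begin{proof}
Given $\eps>0$, choose $t$ such that the process on $\cT$ started from $o$ is alive at time $t$ with probability less than $\eps$. By self-duality and local convergence, the process on $G_n$ started from full occupancy satisfies $\E|\xi_t|\le\eps n$ for large $n$. So from any initial state, $|\xi_t|\le2\eps n$ with probability at least $1/2$.

Put $c=(1-e^{-1})e^{-\lambda\Delta}$. With probability at least $c^{|\xi_t|}$, every vertex of $\xi_t$ recovers during $[t,t+1]$ and sends no arrow in this interval. Each period of length $t+1$ therefore ends in extinction with probability at least $c^{2\eps n}/2$. Hence $1\le\E[\tau_{G_n}]\le2(t+1)c^{-2\eps n}$, and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of part (a) of Theorem~\ref{t:main}]
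By Lemma~\ref{l:sub}, it suffices to show that the process dies out almost surely at $\lambda=\lambda_1(\cT)$. This value is positive, since the degrees are bounded. If the process survived with positive probability, then \eqref{e:final} would hold at some rate $\lambda'<\lambda_1(\cT)$. The process dies out almost surely at that rate, so this would contradict Lemma~\ref{l:sub}.
\end{proof}

\end{document}
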